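\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\title[The distributed Local Lemma in logarithmic time]{The Distributed Lov\'asz Local Lemma in Logarithmic Time:\\ Typical Identifiers and Binary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Open Problem}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dist}{\mathrm{dist}}
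\newcommand{\id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
The Chang--Pettie conjecture, in its deterministic form, says that the Lov\'asz Local Lemma with a polynomial criterion can be solved in $O(\log n)$ rounds of the \LOCAL{} model on $n$-vertex graphs of bounded degree. We prove this bound for every graph and almost every assignment of identifiers, simultaneously for all instances on the graph. It follows that the deterministic complexity of the Local Lemma is $\Theta(\log n)$ when the network is known in advance (the supported \LOCAL{} model), and that the same upper bound holds there for local problems of sublogarithmic randomized complexity. For constraints on two variables we obtain the optimal bound $O(\log n)$ with arbitrary identifiers, all the way up to the threshold for the existence of a solution. The conjecture itself, with arbitrary identifiers and arbitrary constraints, remains open.
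\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A constraint satisfaction problem asks for an assignment of values to variables that avoids a given list of forbidden patterns. The Lov\'asz Local Lemma (the LLL) guarantees a solution if a random assignment violates each constraint with probability at most $p$, each constraint shares variables with at most $d$ others, and $ep(d+1) \leq 1$. These hypotheses are local, and one would like to know how local the solution can be. How far does a variable have to look in order to choose its value?

Linial's \LOCAL{} model \cite{Linial} makes the question precise. The vertices of an $n$-vertex graph exchange messages with their neighbors in synchronous rounds, and only the number of rounds is counted. The LLL has a special place in this model. Chang and Pettie \cite{CP} showed that, on graphs of bounded degree, every local problem with a randomized $o(\log n)$-round algorithm reduces to the LLL under a \emph{polynomial criterion} $pd^c < 1$, with $c$ as large as we please. Bernshteyn \cite{Ber} used this reduction, together with a measurable version of the LLL, to turn such algorithms into measurable colorings of Borel graphs. Thus the complexity of a whole class of problems is governed by that of the LLL.

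Chang and Pettie conjectured that, for some $c$, the randomized complexity of the LLL on graphs of bounded degree is $O(\log\log n)$. By the shattering method \cite{FG, GHMN} and the derandomization theorem of \cite{CKP}, this is equivalent, up to the value of $c$, to the following statement.

\begin{quote}
\emph{Under a polynomial criterion, the LLL on graphs of bounded degree can be solved by a deterministic algorithm in $O(\log n)$ rounds.}
\end{quote}

A matching lower bound $\Omega(\log n)$ is known \cite{BFH, CKP}. The best upper bound that we can extract from the literature is $\log^2 n$ times a power of $\log \log n$; see \S\ref{subsec:prior}. In this paper we prove the conjectured bound in two settings.

\begin{theo}[see Theorem~\ref{theo:main}]\label{theo:1}
For each $\Delta$ there is a deterministic $O(\log n)$-round algorithm with the following property. For every $n$-vertex graph $G$ of maximum degree at most $\Delta$, and for all but a $1/n$ fraction of the assignments of identifiers to its vertices, the algorithm solves \textbf{every} instance of the LLL on $G$ with $p \leq (\Delta+1)^{-20}$.
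\end{theo}

\begin{theo}[see Theorem~\ref{theo:binary}]\label{theo:2}
Fix $\Delta$ and $\epsilon > 0$. Suppose that the variables are the vertices of a graph of maximum degree at most $\Delta$, the constraints are its edges, and the probabilities of the constraints at each vertex add up to at most $1/4 - \epsilon$. Then a solution can be found deterministically in $O(\log n)$ rounds, for arbitrary identifiers.
\end{theo}

The order of the quantifiers in Theorem~\ref{theo:1} matters. Random identifiers are a source of random bits, so they obviously help with any single instance. Here the constraints are chosen by an adversary who knows the identifiers and the algorithm, and who can therefore defeat any fixed choice of bits. Since the good identifiers depend only on the graph, the theorem applies in the \emph{supported} \LOCAL{} model, where the network is known beforehand and only the input is new. The lower bound $\Omega(\log n)$ persists in that model \cite{SOsimple}, so the deterministic supported complexity of the LLL is exactly $\Theta(\log n)$. In particular, no lower bound argument that works on a fixed network can refute the deterministic form of the conjecture.

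In Theorem~\ref{theo:2}, both the running time and the constant $1/4$ are best possible.

We do not prove the conjecture in full. Theorem~\ref{theo:1} excludes a small set of identifier assignments, and for this reason it does not yield a randomized $O(\log\log n)$-round algorithm. The proof reduces the full conjecture to a clustering problem that does not mention constraints (Theorem~\ref{theo:reduction} and Problem~\ref{prob:cluster}).

The precise statements are in \S\ref{sec:statements} and their consequences are in \S\ref{sec:applications}. Theorem~\ref{theo:2} is proved in \S\ref{sec:binary}, and Theorem~\ref{theo:1} in \S\ref{sec:main}. The two proofs are independent.

\section{Main definitions and results}\label{sec:statements}

\subsection{Local constraints and deterministic algorithms}

Graphs are finite and simple, $[m] \defeq \set{1, \ldots, m}$, and $\log$ is the natural logarithm unless a base is shown. For a vertex $v$ of a graph $G$, we write $N(v)$ and $N[v]$ for its open and closed neighborhoods, and $B(v,r)$ for the set of vertices at distance at most $r$ from $v$. The graph $G^j$ joins distinct vertices at distance at most $j$. Throughout, $G$ has $n$ vertices and maximum degree at most $\Delta$, where $\Delta \geq 2$ is fixed, and
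\[
D \,\defeq\, \Delta + 1.
\]
Thus $|B(v,j)| \leq D^j$ for all integers $j \geq 0$.

A \emph{naming} of $G$ is a bijection $\id \colon V(G) \to [n]$. As in \cite{Ber}, a \emph{deterministic $T$-round algorithm} is a rule that computes the output of each vertex from its radius-$T$ ball, including the names and inputs in that ball. The rule may depend on $n$ and $\Delta$, and the cost of evaluating it is ignored. We use Linial's theorem \cite{Linial} several times: a graph of maximum degree at most $\delta$ whose vertices have distinct names in $[n]$ can be properly colored with $O(\delta^2)$ colors in $O(\log^\ast n)$ rounds.

\begin{defn}[Local CSPs]
A \emph{local CSP} on $G$ with range $[m]$ is a family $\B = (B_v)_{v \in V(G)}$ of sets $B_v \subseteq [m]^{N[v]}$. A \emph{solution} is a map $f \colon V(G) \to [m]$ such that $f|N[v] \notin B_v$ for all $v$. We put
\[
\P[B_v] \,\defeq\, |B_v|/m^{|N[v]|} \qquad \text{and} \qquad \pr(\B) \,\defeq\, \max\nolimits_v \P[B_v].
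\]
The input of a vertex $v$ consists of $m$ and $B_v$.
\end{defn}

Every finite CSP in the sense of \cite{Ber} can be written in this form on its dependency graph: give each variable to one of the constraints that involve it, and merge the variables given to the same constraint, adding dummy variables to equalize the ranges. This does not change the probabilities.

\subsection{Constraints of arbitrary arity}

\begin{theo}[The LLL with typical identifiers]\label{theo:main}
There is an absolute constant $C$ such that for every $\Delta$ there exist $n_0$ and a deterministic algorithm with the following property. Let $G$ be a graph with $n \geq n_0$ vertices and maximum degree at most $\Delta$. Then, for all but at most $n!/n$ namings of $G$, the algorithm solves every local CSP $\B$ on $G$ with $\pr(\B) \leq D^{-20}$ in at most $C \log n$ rounds.
\end{theo}

The assumption on the naming is used only to build the following structure.

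\begin{defn}[Sparse clusterings]
A \emph{clustering of radius $R$} is a map $c \colon V(G) \to V(G)$ such that $\dist(x, c(x)) \leq R$ for all $x$. We call $c(x)$ the \emph{center} of $x$. The clustering is \emph{$(r,K)$-sparse} if $c$ takes at most $K$ values on each ball of radius $r$.
\end{defn}

\begin{theo}[The LLL reduces to clustering]\label{theo:reduction}
There is an absolute constant $a \geq 1$ such that the following holds for every $\Delta$ and all large $n$. Suppose that $G$ carries an arbitrary naming and an $(a \log\log n,\, \log^3 n)$-sparse clustering of radius $R$, and that each vertex knows $R$ and the name of its center. Then every local CSP $\B$ on $G$ with $\pr(\B) \leq D^{-20}$ can be solved deterministically in
\[
2R \,+\, O\big(\sqrt{\log n}\, \log\log n\big)
\]
rounds.
\end{theo}

Such clusterings of radius $O(\log n)$ always exist (Lemma~\ref{lemma:typical}). By Theorem~\ref{theo:reduction}, a positive answer to the next question would prove the Chang--Pettie conjecture. We do not claim the converse.

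\begin{prob}\label{prob:cluster}
Can an $(a\log\log n, \log^3 n)$-sparse clustering of radius $O(\log n)$ be computed deterministically in $O(\log n)$ rounds on graphs of bounded degree, for an arbitrary naming?
\end{prob}

\subsection{Binary constraints}

A \emph{binary CSP} on $G$ with range $[m]$ assigns to each edge $uv$ a set $B_{uv} \subseteq [m]^{\set{u,v}}$ of forbidden pairs. A solution is a map $f \colon V(G) \to [m]$ that has a forbidden pair on no edge. The \emph{load} of a vertex $v$ is
\[
\lambda(v) \,\defeq\, \sum_{u \in N(v)} \frac{|B_{uv}|}{m^2}.
\]

\begin{theo}[Binary constraints]\label{theo:binary}
Fix $\Delta$ and $0 < \epsilon < 1/4$. There is a deterministic algorithm that, for every naming, solves every binary CSP with all loads at most $1/4 - \epsilon$ in $O(\log n)$ rounds. The implicit constant depends only on $\Delta$ and $\epsilon$.
\end{theo}

An edge meets at most $2\Delta - 2$ other edges, so the standard LLL condition in terms of $\Delta$ reads $ep(2\Delta - 1) \leq 1$. It implies $\lambda(v) \leq 2/(3e) < 1/4$ and is therefore covered by Theorem~\ref{theo:binary}. (When $p < \Delta^{-2}$, a greedy algorithm already works. The content of the theorem is the range between this and the threshold.)

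The theorem is sharp in two ways. Groenland, Kaiser, Treffers, and Wales \cite{GKTW} constructed, for each $\epsilon > 0$, binary CSPs with loads at most $1/4 + \epsilon$ and no solution. Also, let each vertex of a $5$-regular graph select one of its edges, and forbid both ends of an edge to select it. The loads equal $1/5$, and a solution gives a sinkless orientation, which requires $\Omega(\log n)$ deterministic rounds \cite{BFH, CKP}.

\subsection{Comparison with prior work}\label{subsec:prior}

Chung, Pettie, and Su \cite{CPS} solved the LLL under a polynomial criterion in $O(\log n)$ \emph{randomized} rounds. For bounded degree this was lowered to $(\log\log n)^{O(1)}$ by the work of Fischer and Ghaffari \cite{FG}, Ghaffari, Harris, and Kuhn \cite{GHK}, and Rozho\v{n} and Ghaffari \cite{RG}; see \cite{GHMN} for a corrected analysis of the shattering step. Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN} recently removed the degree bound. Derandomizing the bounded degree algorithms by the method of \cite{GHK}, with the network decomposition of Ghaffari and Grunau \cite{GG}, takes $\log^2 n \cdot (\log\log n)^{O(1)}$ rounds. Precomputing the decomposition does not remove the factor $\log^2 n$, since there are still about $\log n$ colors to go through, with clusters of diameter about $\log n$. The conjecture is known when the dependency graph is tree-structured \cite{CHLPU}.

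The existence of a solution in Theorem~\ref{theo:binary} is a theorem of Wanless and Wood \cite{WW}, stated there for independent transversals. The earlier ideas used in the proof of Theorem~\ref{theo:main} are identified in \S\ref{subsec:outline}.

\section{Applications}\label{sec:applications}

\subsection{The supported model}

In the supported \LOCAL{} model of Schmid and Suomela \cite{SS}, all vertices know the network $G$ in advance. The input is a labeled subgraph of $G$, of which each vertex initially knows only its own part. The vertices can agree without communication on a naming to which Theorem~\ref{theo:main} applies, so its conclusion holds unconditionally in this model. This extends to a large class of problems. We use the terminology of \cite[\S2.A]{Ber}.

\begin{corl}\label{corl:speedup}
Let $\Pi$ be a local coloring problem, and let $\mathsf{G}$ be a class of finite structured graphs that is closed under taking induced subgraphs and adding isolated vertices. If $\Pi$ has randomized complexity $o(\log n)$ on $\mathsf{G}$, then, on networks of bounded degree, it can be solved on inputs from $\mathsf{G}$ by a deterministic supported algorithm in $O(\log n)$ rounds.
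\end{corl}
\begin{proof}
We use the reduction of Chang and Pettie, in the form given in \cite[\S4.C]{Ber}. Run the randomized algorithm with a large constant $n_1$ in place of the number of vertices. Whether its output is correct at $v$ depends only on the random choices within distance $j = o(\log n_1)$ from $v$. Since $D^j \leq n_1$, this ball also occurs in an $n_1$-vertex member of $\mathsf{G}$, so the output is incorrect at $v$ with probability at most $1/n_1$. Finding random choices that make the output correct everywhere is therefore a local CSP $\B$ on $G^j$ with $\pr(\B) \leq 1/n_1$. Closed neighborhoods in $G^j$ have at most $D^j$ vertices, and $D^{20j} \leq n_1$ for large $n_1$. Hence Theorem~\ref{theo:main} applies to $G^j$.
\end{proof}

Corollary~\ref{corl:speedup} covers the coloring problems of \cite[\S\S3.A--3.C]{Ber}. For large $\Delta$, these include coloring a $(\Delta - c)$-colorable graph with $\Delta - c$ colors when $c \leq \sqrt{\Delta + 1/4} - 5/2$, and coloring a triangle-free graph with $(4+o(1))\Delta/\log \Delta$ colors. By \cite{GHK}, it also covers the LLL under the criterion $p(d+1)^8 \leq 2^{-15}$.

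\begin{corl}\label{corl:tight}
For all large $\Delta$, the deterministic supported complexity of solving local CSPs with $\pr(\B) \leq D^{-20}$ is $\Theta(\log n)$.
\end{corl}
\begin{proof}
Sinkless orientation has randomized complexity $O(\log\log n)$ \cite{GS}. The previous proof reduces it to such a CSP on a fixed power of the network. It requires $\Omega(\log n)$ deterministic supported rounds on $5$-regular networks \cite[Theorem 5]{SOsimple}, and this gives the lower bound for one value of $\Delta$. The lower bound for every large $\Delta$ follows by taking $n_1 = D^{20}$, as then $6^j \leq D$.
\end{proof}

\subsection{Independent transversals and list-coloring}

The following consequences of Theorem~\ref{theo:binary} hold in the ordinary \LOCAL{} model.

\begin{corl}
Fix $t$. Let the vertices of a graph be partitioned into $n$ blocks of size $t$, in each of which the average degree is less than $t/4$. Then an independent set meeting every block can be found deterministically in $O(\log n)$ rounds of communication between adjacent blocks.
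\end{corl}
\begin{proof}
Regard the blocks as variables with range $[t]$ and the edges between blocks as forbidden pairs. Each block meets at most $(t^2 - 1)/4$ such edges. This bounds its degree, and shows that its load is at most $1/4 - 1/(4t^2)$.
\end{proof}

For example, fix $d$, and suppose that every vertex $v$ of a graph has a list of $4d+1$ colors, each of which appears in the lists of at most $d$ neighbors of $v$. Then a proper coloring from the lists can be found deterministically in $O(\log n)$ rounds.

\section{Proof of Theorem~\ref{theo:binary}}\label{sec:binary}

The algorithm resembles Bertsekas's auction algorithm for the assignment problem \cite{Auction}. A vertex may take a color by uncoloring the neighbors that conflict with it, and each colored vertex carries a price that estimates the cost of coloring it again.

For an edge $uv$ and $\alpha \in [m]$, let $\mu_v(u,\alpha)$ be the fraction of colors at $v$ that form a forbidden pair with the color $\alpha$ at $u$. Put
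\[
s(u,\alpha) \,\defeq\, \sum_{v \in N(u)} \mu_v(u,\alpha).
\]
The average of $s(u,\alpha)$ over $\alpha \in [m]$ is $\lambda(u)$.

A \emph{state} consists of a partial coloring $f$ with no forbidden pair and \emph{prices} $w(v) \geq 0$, such that $w(v) = 0$ if $v$ is uncolored and
\begin{equation}\label{eq:light}
2s(v,f(v)) \,\leq\, 1 - 2\epsilon \qquad \text{if $v$ is colored}.
\end{equation}
The \emph{target} and the \emph{deficit} of a vertex $v$ are
\[
y(v) \,\defeq\, 1 + 2\sum_{\substack{u \in N(v)\\ u \text{ colored}}} \mu_v(u,f(u))\, w(u) \qquad \text{and} \qquad \delta(v) \,\defeq\, \max\set{y(v) - w(v),\, 0}.
\]
An uncolored vertex has deficit at least $1$. Initially all vertices are uncolored, and the total deficit is $n$.

\begin{lemma}[Moves]\label{lemma:move}
In any state, a vertex $v$ can make a \emph{move} that reads and changes $f$ and $w$ only on $N[v]$ and leads to a state in which $v$ has deficit $0$. The increases in the deficits of the other vertices add up to at most $(1-2\epsilon)\delta(v)$, where $\delta(v)$ is the deficit before the move.
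\end{lemma}
\begin{proof}
If $v$ is colored, raise $w(v)$ by $\delta(v)$. This does not change $y(v)$, and it raises the other targets by $2s(v,f(v))\delta(v)$ in total. Now use \eqref{eq:light}.

Suppose that $v$ is uncolored, and put $y \defeq y(v) = \delta(v)$. For $\alpha \in [m]$, let $X(\alpha)$ be the set of colored neighbors of $v$ whose color conflicts with $\alpha$. The average of $\sum_{u \in X(\alpha)} w(u)$ over $\alpha$ is $(y-1)/2$, and the average of $2s(v,\alpha)y$ is at most $(1/2 - 2\epsilon)y$. Hence some $\alpha$ satisfies
\begin{equation}\label{eq:bid}
\sum_{u \in X(\alpha)} w(u) \,+\, 2s(v,\alpha)\,y \,\leq\, (1-2\epsilon)\,y.
\end{equation}
Uncolor the vertices in $X(\alpha)$ and set their prices to $0$. Then let $f(v) \defeq \alpha$ and $w(v) \defeq y$. Condition \eqref{eq:light} holds at $v$ by \eqref{eq:bid}. The target of $v$ has not increased, so its deficit is now $0$. The deficit of a neighbor $u$ has increased by at most $2\mu_u(v,\alpha)y$, plus its old price if $u \in X(\alpha)$, and no other deficit has increased. These amounts add up to the left side of \eqref{eq:bid}.
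\end{proof}

A \emph{sweep} is a sequence of moves in which every vertex moves once.

\begin{lemma}\label{lemma:sweep}
A sweep multiplies the total deficit by at most $1 - 2\epsilon$.
\end{lemma}
\begin{proof}
We maintain upper bounds $\hat\delta(u) \geq \delta(u)$, with equality at the start of the sweep. When $v$ moves, set $\hat\delta(v)$ to $0$, and add to every other $\hat\delta(u)$ the increase in $\delta(u)$, if there is one. By Lemma~\ref{lemma:move}, this lowers $\sum_u \hat\delta(u)$ by at least $2\epsilon\hat\delta(v)$, where $\hat\delta(v)$ is the value just before the move. Since $\hat\delta(v)$ does not decrease until $v$ moves, this value is at least the deficit of $v$ at the start of the sweep. Summing over $v$ proves the lemma.
\end{proof}

To finish, color $G^2$ properly with $O(\Delta^4)$ colors. Vertices of the same color have disjoint closed neighborhoods and can move simultaneously, so a sweep takes $O(\Delta^4)$ rounds. After more than $(\log n)/(2\epsilon)$ sweeps the total deficit is less than $1$. At that point every vertex is colored, and $f$ is a solution. \qed

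\section{Proof of Theorems~\ref{theo:main} and \ref{theo:reduction}}\label{sec:main}

\subsection{Proof outline}\label{subsec:outline}

A typical naming gives a sparse clustering of radius $O(\log n)$ (\S\ref{subsec:typical}). We use the exponential shifts of Miller, Peng, and Xu \cite{MPX}, which are known to produce sparse partitions \cite{Filtser}. The rest of the section proves Theorem~\ref{theo:reduction}.

The main obstacle is that one exchange of messages between the centers already costs $R$ rounds. So the clusters cannot take turns, as they do in the method of conditional expectations. They must all decide at once.

After reducing the range to a constant (\S\ref{subsec:range}), we consider the freezing procedure that goes back to Beck \cite{Beck} and is used in \cite{FG, Ber} (\S\ref{subsec:freeze}). Usually one shows that the unsolved part has small components. We ask only that it have \emph{slow growth}: its balls of radius about $\log\log n$ should have at most $\log^{O(1)} n$ vertices. This property can be tested on a ball that meets few clusters, and on each ball it fails with extremely small probability. These two facts allow the clusters to choose their bits simultaneously from a fixed table, after a single round of vetoes (\S\ref{subsec:table}). Such tables, with vetoes obtained from maximal disjoint families of bad choices, were used by Brandt, Latypov, and Schneider \cite[\S3.2]{BLS} for maximal matching, with one choice per vertex. Here there is one choice per cluster.

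It remains to solve the LLL in $o(\log n)$ rounds on a graph of slow growth (\S\ref{subsec:slow}). Growth conditions are known to help in the Borel setting \cite{CGMPT, BY}, but we need a bound on the running time. We give a greedy algorithm that keeps Shearer's condition \cite{Shearer, ScottSokal} valid in many small overlapping sets, which share the cost of each step. The idea of sharing this cost is related to the bookkeeping on edges used by Brandt, Grunau, and Rozho\v{n} \cite{BGR}. We parallelize the algorithm with the decomposition of Awerbuch, Goldberg, Luby, and Plotkin \cite{AGLP}.

\subsection{Typical namings}\label{subsec:typical}

Let $a \geq 1$ be a constant and put $\beta \defeq 1/(2a)$. Given a naming, let $c(x)$ be the vertex $u$ in the component of $x$ that minimizes
\[
\id(u)\, e^{\beta\, \dist(u,x)},
\]
with ties broken by names. The choice $u = x$ gives a value of at most $n$. Hence $c$ has radius at most $2a\log n$ and can be computed in that many rounds.

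\begin{lemma}\label{lemma:typical}
For large $n$, the clustering $c$ is $(a\log\log n,\, \log^3 n)$-sparse for all but at most $n!/n$ namings.
\end{lemma}
\begin{proof}
Choose the naming uniformly at random. Put $r \defeq a\log\log n$ and fix a vertex $v$. It suffices to show that $c$ takes more than $\log^3 n$ values on $B(v,r)$ with probability at most $n^{-2}$. We may assume that the component of $v$ has at least $3\log n$ vertices.

Let $X(t)$ be the number of vertices $u$ in this component with $\id(u)e^{\beta\,\dist(u,v)} \leq t$. Its expectation is
\[
\mu(t) \,=\, \frac{1}{n}\sum_u \min\big\{n,\, \lfloor t e^{-\beta\,\dist(u,v)}\rfloor\big\},
\]
and so $\mu(Lt) \leq L\mu(t) + L$ for all $L \geq 1$. Let $t$ be the least power of $2$ with $\mu(t) \geq 3\log n$. Then $\mu(t) \leq 6\log n + 2$, and $\mu(t\log n) \leq (6\log n + 3)\log n$.

The entries of a random permutation are negatively associated \cite{JP}, and $X(\cdot)$ is a sum of nonincreasing indicator functions of distinct entries. So the Chernoff bounds apply to it \cite{DR}. For large $n$ they give
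\[
\P[X(t) = 0] \,\leq\, n^{-3} \qquad \text{and} \qquad \P[X(t\log n) \geq \log^3 n] \,\leq\, 2^{-\log^3 n}.
\]
Suppose that neither event occurs. Take $x \in B(v,r)$ and a vertex $u$ counted by $X(t)$. Then
\[
\id(c(x))\,e^{\beta\,\dist(c(x),v)} \,\leq\, e^{\beta r}\,\id(c(x))\,e^{\beta\,\dist(c(x),x)} \,\leq\, e^{\beta r}\,\id(u)\,e^{\beta\,\dist(u,x)} \,\leq\, e^{2\beta r}t \,=\, t\log n.
\]
So $c(x)$ is one of the fewer than $\log^3 n$ vertices counted by $X(t\log n)$.
\end{proof}

Theorem~\ref{theo:main} follows from Lemma~\ref{lemma:typical} and Theorem~\ref{theo:reduction}, with $C = 6a+1$.

\subsection{Reducing the range}\label{subsec:range}

From now on we identify vertices with their names. Fix the proper coloring of $G^2$ produced by Linial's algorithm. It uses $k = O(\Delta^4)$ colors, and vertices of the same color have disjoint closed neighborhoods. Let $m_0$ be the least power of $2$ that exceeds $D^{D+41}$.

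\begin{lemma}\label{lemma:range}
Let $\B$ be a local CSP with range $[m]$ and $\pr(\B) \leq D^{-20}$. In $O(k)$ rounds the vertices can choose maps $\sigma_x \colon [m_0] \to [m]$ such that the sets
\[
B'_v \,\defeq\, \big\{\theta \in [m_0]^{N[v]} \,:\, (\sigma_x(\theta(x)))_{x \in N[v]} \in B_v\big\}
\]
satisfy $\P[B'_v] \leq 2D^{-20}$.
\end{lemma}
\begin{proof}
First let the maps $\sigma_x$ be independent and uniformly random. Then $\P[B'_v]$ is a random variable with mean $\P[B_v]$. The events $\theta \in B'_v$ and $\theta' \in B'_v$ are independent unless $\theta$ and $\theta'$ agree in some coordinate, so its variance is at most $D/m_0$. By Chebyshev's inequality, the event $F_v$ that $\P[B'_v] > 2D^{-20}$ has probability at most $D^{41}/m_0 < D^{-D}$.

Now fix the maps one color class at a time. At the turn of $x$, consider the events $F_v$ with $v \in N[x]$ and positive conditional probability. The choice of $\sigma_x$ multiplies each of these probabilities by a factor with mean $1$. So $x$ can choose $\sigma_x$ to make the sum of the factors, and hence each factor, at most $D$. Each $F_v$ is affected at most $D$ times. Its final conditional probability is less than $1$, and thus equals $0$.
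\end{proof}

A solution of $(B'_v)$ gives a solution of $\B$. We may therefore assume that $\B$ has range $[m_0]$ and $\pr(\B) \leq 2D^{-20}$. We view the elements of $[m_0]$ as strings of $\log_2 m_0$ bits.

\subsection{Freezing}\label{subsec:freeze}

Put $\tau \defeq D^{-6}$. Given $\theta \colon V(G) \to [m_0]$, we reveal some of its bits as follows. At any moment, let $P_v$ be the probability that $B_v$ is violated if the revealed bits keep their values and the others are chosen uniformly at random. Call $v$ \emph{dangerous} if $P_v > \tau/2$. Go through the vertices in the order of their colors. At its turn, a vertex $x$ reveals the bits of $\theta(x)$ one by one, for as long as $N[x]$ contains no dangerous vertex.

Initially no vertex is dangerous. Revealing a bit at most doubles $P_v$, and $P_v$ stops changing once $v$ is dangerous. Therefore $P_v \leq \tau$ at all times. Vertices of the same color do not affect one another, and the final value of $P_v$ depends on $\theta$ only through $\theta|B(v,2k)$. From now on, ``dangerous'' refers to the end of the procedure.

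Call a vertex \emph{unfinished} if it has an unrevealed bit. The \emph{residual graph} $H$ is the subgraph of $G^2$ induced by the vertices $v$ such that $N[v]$ contains an unfinished vertex. Every unfinished vertex has a dangerous vertex in its closed neighborhood, so every vertex of $H$ is within distance $2$ in $G$ from a dangerous vertex. If $v \notin V(H)$, then $P_v \in \set{0,1}$, so $P_v = 0$ and the constraint $B_v$ is satisfied.

An \emph{$\ell$-witness} is a set of $\ell$ vertices that is independent in $G^2$ and connected in $G^{10}$. It is \emph{active} if all its vertices are dangerous.

\begin{lemma}\label{lemma:witness}
If $\theta$ is uniformly random, an active $\ell$-witness exists with probability at most $n2^{-\ell}$.
\end{lemma}
\begin{proof}
Fix an $\ell$-witness $U$ and reveal the bits one at a time. Which bit is revealed next is determined by the bits already revealed. Since the sets $N[u]$ for $u \in U$ are disjoint, each bit affects at most one factor of $\prod_{u \in U} P_u$. This product is therefore a nonnegative martingale. By Markov's inequality, $U$ is active with probability at most $(2D^{-20})^\ell/(\tau/2)^\ell = (4D^{-14})^\ell$.

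The graph $G^{10}$ has maximum degree less than $D^{10}$, so it has at most $n(eD^{10})^\ell$ connected sets of size $\ell$. Finally, $4eD^{-4} \leq 1/2$ because $D \geq 3$.
\end{proof}

\begin{lemma}\label{lemma:growth}
Let $v \in V(H)$. If $B(v,2j+2)$ contains no active $\ell$-witness, then the ball of radius $j$ around $v$ in $H$ has at most $D^4\ell$ vertices.
\end{lemma}
\begin{proof}
Let $T$ be this ball; all distances below are measured in $G$. For each $w \in T$, choose a dangerous vertex $\hat w$ within distance $2$ from $w$. Let $U$ be a maximal subset of $\set{\hat w : w \in T}$ that is independent in $G^2$. Then $U \subseteq B(v,2j+2)$, and every $w \in T$ is within distance $4$ from some $u(w) \in U$. In particular, $|T| \leq D^4|U|$.

If $w$ and $w'$ are adjacent in $H$, then $\dist(u(w),u(w')) \leq 10$. Also, every vertex of $U$ is within distance $6$ from some $u(w)$. Since $T$ is connected in $H$, the set $U$ is connected in $G^{10}$. If $|U| \geq \ell$, a connected subset of $U$ of size $\ell$ would be an active witness.
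\end{proof}

\subsection{One simultaneous choice}\label{subsec:table}

Let $K$ be a positive integer. A \emph{test} consists of disjoint sets $X_1, \ldots, X_h \subseteq [n]$, where $1 \leq h \leq K$, and a set $F$ of maps $X_1 \cup \dots \cup X_h \to [m_0]$ that contains at most an $n^{-3K}/2$ fraction of all such maps. A \emph{table} is a map $\xi \colon [n] \times [n^3] \to [m_0]$. Given a table, a tuple $(i_1, \ldots, i_h) \in [n^3]^h$ \emph{fails} the test if the map sending each $x \in X_j$ to $\xi(x,i_j)$ belongs to $F$.

\begin{lemma}[Vetoes]\label{lemma:table}
For every family of fewer than $2^{n^2}$ tests there is a table with the following property. For each test in the family there are sets $Y_1, \ldots, Y_h \subseteq [n^3]$, each of size less than $n^2$, such that no tuple with $i_j \notin Y_j$ for all $j$ fails the test.
\end{lemma}
\begin{proof}
Call two tuples \emph{disjoint} if they differ in every coordinate. Choose the table uniformly at random and fix a test. Pairwise disjoint tuples use disjoint sets of entries of the table, so they fail independently. The probability that some $n^2$ pairwise disjoint tuples all fail is thus at most
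\[
\big(n^{3h} \cdot n^{-3K}/2\big)^{n^2} \,\leq\, 2^{-n^2}.
\]
Fix a table for which this happens for no test in the family. Given a test, take a maximal collection of pairwise disjoint failing tuples, and let $Y_j$ be the set of their $j$-th coordinates. A tuple that avoids all the sets $Y_j$ is disjoint from every member of the collection, so it does not fail.
\end{proof}

Now set
\begin{equation}\label{eq:params}
r \,\defeq\, \lfloor a\log\log n\rfloor, \qquad K \,\defeq\, \lfloor \log^3 n\rfloor, \qquad \ell \,\defeq\, \lceil (3K+1)\log_2 n\rceil + 1 \,=\, O(\log^4 n).
\end{equation}

\begin{prop}\label{prop:choice}
Let $n$ be large. Given an $(r,K)$-sparse clustering $c$ of radius $R$, the vertices can compute in $2R + O(r)$ rounds a map $\theta \colon V(G) \to [m_0]$ such that no ball $B(v,r-2k)$ contains an active $\ell$-witness.
\end{prop}
\begin{proof}
Associate a test with each vertex $v$. The sets $X_j$ are the nonempty intersections of $B(v,r)$ with the fibers of $c$. The set $F$ consists of the maps $B(v,r) \to [m_0]$ for which $B(v,r-2k)$ contains an active $\ell$-witness. This is well defined by the locality of the freezing procedure. By Lemma~\ref{lemma:witness}, the density of $F$ is at most $n2^{-\ell} \leq n^{-3K}/2$.

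The test is determined by the graph on $[n]$, the clustering, the CSP, and the vertex. So the number of tests that can ever arise is at most
\[
(n+1)^{\Delta n} \cdot n^n \cdot 2^{n m_0^D} \cdot n \,<\, 2^{n^2}.
\]
Let $\xi$ be a table given by Lemma~\ref{lemma:table} for all these tests. It depends only on $n$ and $\Delta$ and is a part of the algorithm.

In $O(r)$ rounds each vertex learns its test and computes the sets $Y_j$. In $R + r$ further rounds it sends each $Y_j$ to the common center of the vertices in $X_j$. A center $u$ receives at most one set from each vertex, so fewer than $n^3$ indices are vetoed at $u$. It picks an index $i(u) \in [n^3]$ that is not vetoed and announces it within distance $R$. Finally, each vertex $x$ sets $\theta(x) \defeq \xi(x, i(c(x)))$. By Lemma~\ref{lemma:table}, no test fails.
\end{proof}

\subsection{The LLL on graphs of slow growth}\label{subsec:slow}

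We begin with a version of the decomposition of \cite{AGLP} in which a bound on the sizes of balls replaces the number of vertices.

\begin{lemma}\label{lemma:AGLP}
There is an absolute constant $A \geq 1$ with the following property. Let $q \geq 2$ be an integer, and let $F$ be a graph with distinct names in $[n]$ in which every ball of radius $A$ has at most $q^{20}$ vertices. In $O(q + \log^\ast n)$ rounds one can partition $V(F)$ into sets of diameter at most $A$ (measured in $F$), and color these sets with $O(q^2)$ colors so that no edge joins two distinct sets of the same color.
\end{lemma}
\begin{proof}
We need a standard ruling set procedure (cf.~\cite{SEW}). Take a graph of maximum degree at most $q^{20}$ and a set $W_0$ of its vertices. By Linial's theorem, we can color the graph properly by strings in $[q]^\kappa$, where $\kappa$ is an absolute constant. For $i = 1, \ldots, \kappa$, build $W_i \subseteq W_{i-1}$ in $q$ steps. In step $s$, add all vertices of $W_{i-1}$ whose $i$-th digit is $s$ and that have no neighbor added in an earlier step. Adjacent vertices of $W_i$ have the same $i$-th digit, and every vertex of $W_{i-1}$ is within distance $1$ from $W_i$. Hence $W_\kappa$ is independent, and every vertex of $W_0$ is within distance $\kappa$ from it.

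Put $d_0 \defeq 0$, $d_{j+1} \defeq (4\kappa+1)(d_j+1)$, and $A \defeq d_{21}$. We construct families $\mathcal{A}_j$ of disjoint sets, each with at least $q^j$ vertices and diameter at most $d_j$. The family $\mathcal{A}_0$ consists of all singletons. Given $\mathcal{A}_j$ with $j \leq 20$, let $F_j$ be the graph on $\mathcal{A}_j$ in which two sets are adjacent if an edge of $F$ joins them. Name each set by its least vertex. As $3(d_j+1) \leq A$, the graph $F_j^2$ has maximum degree at most $q^{20}$.

Apply the ruling set procedure in $F_j^2$ to the sets of degree at least $q$ in $F_j$, and call the selected sets \emph{leaders}. In $F_j$, distinct leaders are at distance at least $3$, and every set of degree at least $q$ is within distance $2\kappa$ from a leader. Merge each set that is within distance $2\kappa$ from a leader into a nearest leader. The resulting unions form $\mathcal{A}_{j+1}$. Each of them contains a leader together with all its neighbors, so it has at least $q^{j+1}$ vertices, and its diameter is at most $d_{j+1}$. The remaining sets have degree less than $q$ in $F_j$. Put them into the final partition, and color them properly with $O(q^2)$ new colors by Linial's theorem.

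Each stage takes $O(q + \log^\ast n)$ rounds. The family $\mathcal{A}_{21}$ is empty, since no set of diameter at most $A$ has $q^{21}$ vertices.
\end{proof}

Next we recall the facts about Shearer's polynomial that we need; see \cite{Shearer, ScottSokal}. Let $H$ be a graph of maximum degree at most $d$, where $d \geq 1$. For the rest of this subsection, neighborhoods, balls, and distances refer to $H$. For $S \subseteq C \subseteq V(H)$ and $b \in [0,\infty)^C$, put
\[
\Xi_S(b) \,\defeq\, \sum_{\substack{I \subseteq S\\ I \text{ independent}}} \ \prod_{v \in I} (-b_v).
\]
An independent set contains at most one vertex of a clique. So for every clique $Q \subseteq S$,
\begin{equation}\label{eq:clique}
\Xi_S(b) \,=\, \Xi_{S \setminus Q}(b) \,-\, \sum_{v \in Q} b_v\, \Xi_{S \setminus N[v]}(b),
\end{equation}
and none of the polynomials $\Xi$ on the right involves the coordinates in $Q$. Call $b$ \emph{safe} if $\Xi_S(b) > 0$ for all $S \subseteq C$. Taking $S = \set{v}$, we see that every coordinate of a safe vector is less than $1$.

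\begin{lemma}\label{lemma:safe}
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{item:start} The constant vector $1/(e(d+1))$ is safe.
\item\label{item:step} If $b$ is safe, $b' \in [0,\infty)^C$ agrees with $b$ outside a clique, and $\Xi_C(b') \geq \Xi_C(b)$, then $b'$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:start} We show by induction on $|S|$ that $\Xi_S \geq \frac{d}{d+1}\,\Xi_{S \setminus \set{v}} > 0$ for all $v \in S$. The inductive hypothesis gives $\Xi_{S \setminus N[v]} \leq (1+1/d)^d\, \Xi_{S \setminus \set{v}} \leq e\,\Xi_{S \setminus \set{v}}$. Now apply \eqref{eq:clique} with $Q = \set{v}$.

\ref{item:step} By \eqref{eq:clique}, $\Xi_C$ is affine on the segment from $b$ to $b'$, and hence positive on it. Suppose the segment has a first unsafe point. At that point every $\Xi_S$ is nonnegative by continuity. Then \eqref{eq:clique} shows that $\Xi_S$ can only decrease when a vertex is added to $S$. Thus $\Xi_S \geq \Xi_C > 0$ for all $S$, a contradiction.
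\end{proof}

\begin{prop}[Slow growth]\label{prop:slow}
Let $q \geq 2$ be an integer, and put $M \defeq q^{20}$ and $\rho \defeq \lceil \log_{4/3}(2M)\rceil$. Suppose that $H$ has distinct names in $[n]$ and that every ball of radius $2\rho A$ in $H$ has at most $M$ vertices.

Let some of the vertices $x$ hold independent random variables $Z_x$ with finite ranges, and let each such $x$ belong to a specified clique $Q_x$. Let each vertex $v$ hold an event $E_v$ that is determined by the variables $Z_x$ with $v \in Q_x$. If $\P[E_v] \leq (e(d+1))^{-2}$ for all $v$, then values of the variables that avoid all the events can be found deterministically in $O(\rho\,(q^2 + \log^\ast n))$ rounds.
\end{prop}
\begin{proof}
\emph{Step 1: a fractional cover by small sets.} Put $\gamma \defeq 3/4$. For $z$, $v \in V(H)$, define
\[
\psi_z(v) \,\defeq\, \max\set{\gamma^{\dist(z,v)} - \gamma^\rho,\, 0}, \qquad \Psi(v) \,\defeq\, \sum_z \psi_z(v), \qquad \varphi_z(v) \,\defeq\, \frac{\psi_z(v)}{\Psi(v)}.
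\]
Note that $M\gamma^\rho \leq 1/2$ and $\Psi(v) \geq \psi_v(v) \geq 1/2$. Let $Q$ be a nonempty clique, and let $v \in Q$ maximize $\Psi$ on $Q$. For $z \in B(v,\rho)$ and $u \in Q$ we have $\psi_z(u) \geq \gamma\psi_z(v) - (1-\gamma)\gamma^\rho$. Therefore
\begin{equation}\label{eq:overlap}
\sum_z \min_{u \in Q} \varphi_z(u) \,\geq\, \frac{\frac34\Psi(v) - \frac14 M\gamma^\rho}{\Psi(v)} \,\geq\, \frac12.
\end{equation}

An \emph{account} kept at $z$ is a nonempty set of the form $C = \set{v : \varphi_z(v) > s}$ with $s \geq 0$. Its \emph{weight} $\omega_C > 0$ is the length of the interval of those $s$ that give this set. Accounts kept at different vertices are regarded as different. There are finitely many accounts, and those kept at $z$ lie in $B(z,\rho)$. By the definition of $\varphi_z$ and by \eqref{eq:overlap},
\begin{equation}\label{eq:cover}
\sum_{C \ni v} \omega_C \,=\, 1 \quad \text{for each vertex $v$}, \qquad \frac12 \,\leq\, \sum_{C \supseteq Q} \omega_C \,\leq\, 1 \quad \text{for each nonempty clique $Q$}.
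\end{equation}

\smallskip
\emph{Step 2: a greedy algorithm.} We fix the variables one at a time, in an arbitrary order. Let $P_v$ be the probability of $E_v$ conditioned on the values fixed so far. Each account $C$ stores a safe vector $b_C \in [0,\infty)^C$, and we maintain the inequalities
\begin{equation}\label{eq:invariant}
P_v^{1/2} \,\leq\, \prod_{C \ni v} b_{C,v}^{\,\omega_C} \qquad \text{for all } v \in V(H).
\end{equation}
Initially every entry equals $1/(e(d+1))$. The vectors are safe by Lemma~\ref{lemma:safe}\ref{item:start}, and \eqref{eq:invariant} holds by \eqref{eq:cover}.

Suppose that $Z_x$ is to be fixed. We consider only values of positive probability. Let $Q \defeq \set{v \in Q_x : P_v > 0}$. The numbers $P_v$ with $v \notin Q$ will not change, so if $Q$ is empty, any value will do. Otherwise, let $\mathcal{C}$ be the family of accounts that contain $Q_x$, and let $\sigma \in [1/2,1]$ be their total weight. By \eqref{eq:invariant}, $b_{C,v} > 0$ for $C \in \mathcal{C}$ and $v \in Q$. So we can define positive probability vectors $\pi_C$ on $Q$, and their weighted geometric mean $g$, by
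\[
\pi_C(v) \,\defeq\, \frac{b_{C,v}\,\Xi_{C \setminus N[v]}(b_C)}{\sum_{u \in Q} b_{C,u}\,\Xi_{C \setminus N[u]}(b_C)} \qquad \text{and} \qquad g(v) \,\defeq\, \prod_{C \in \mathcal{C}} \pi_C(v)^{\omega_C/\sigma}.
\]
The inequality of arithmetic and geometric means gives $\sum_{v \in Q} g(v) \leq 1$.

For a value $\alpha$ of $Z_x$, let $P_v(\alpha)$ be the new conditional probability of $E_v$, and put
\[
t_v(\alpha) \,\defeq\, \big(P_v(\alpha)/P_v\big)^{1/(2\sigma)}.
\]
The exponent is at most $1$, so $\E\, t_v(Z_x) \leq 1$ by Jensen's inequality. Hence there is a value $\alpha$ with
\begin{equation}\label{eq:greedy}
\sum_{v \in Q} g(v)\,t_v(\alpha) \,\leq\, 1.
\end{equation}
Fix $Z_x = \alpha$. For all $C \in \mathcal{C}$ and $v \in Q$, multiply $b_{C,v}$ by
\[
h_{C,v} \,\defeq\, \frac{g(v)\,t_v(\alpha)}{\pi_C(v)}.
\]
By \eqref{eq:greedy}, $\sum_{v \in Q} \pi_C(v)h_{C,v} \leq 1$. In view of \eqref{eq:clique}, this says that $\Xi_C(b_C)$ does not decrease. So $b_C$ stays safe, by Lemma~\ref{lemma:safe}\ref{item:step}. For $v \in Q$, the right side of \eqref{eq:invariant} is multiplied by
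\[
\prod_{C \in \mathcal{C}} h_{C,v}^{\,\omega_C} \,=\, t_v(\alpha)^\sigma \,=\, \big(P_v(\alpha)/P_v\big)^{1/2},
\]
and so \eqref{eq:invariant} is preserved.

When all variables are fixed, each $P_v$ is $0$ or $1$. The entries of safe vectors are less than $1$, so \eqref{eq:invariant} forces $P_v = 0$.

\smallskip
\emph{Step 3: running the algorithm in parallel.} The accounts can be set up in $O(\rho)$ rounds. The step that fixes $Z_x$ involves only accounts kept within distance $\rho$ from $x$, and it reads only variables held within distance $2$ from $x$. So steps at vertices more than $2\rho$ apart do not interact. Apply Lemma~\ref{lemma:AGLP} to $F \defeq H^{2\rho}$ and go through the $O(q^2)$ colors in order. Each set of the current color gathers the data near it, performs the steps for its own vertices one after another, and sends back the results. This takes $O(\rho)$ rounds per color. Distinct sets of the same color are more than $2\rho$ apart, so the outcome is that of a sequential run of Step~2.
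\end{proof}

\subsection{Proof of Theorem~\ref{theo:reduction}}

Let $A$ be the constant from Lemma~\ref{lemma:AGLP} and set $a \defeq 100A$. Define $r$, $K$, and $\ell$ by \eqref{eq:params}. Put $q \defeq \lceil \log^{1/4} n\rceil$, and let $M$ and $\rho$ be as in Proposition~\ref{prop:slow}. For $n$ large in terms of $\Delta$, we have
\begin{equation}\label{eq:large}
D^4\ell \,\leq\, \log^5 n \,\leq\, M, \qquad \rho \,\leq\, 18\log\log n, \qquad \text{and} \qquad 4\rho A + 2 \,\leq\, r - 2k.
\end{equation}

Color $G^2$ and reduce the range by Lemma~\ref{lemma:range}. Compute $\theta$ by Proposition~\ref{prop:choice} and run the freezing procedure on it. All of this takes $2R + O(\log\log n)$ rounds. Let $H$ be the residual graph. By Lemma~\ref{lemma:growth} and \eqref{eq:large}, every ball of radius $2\rho A$ in $H$ has at most $M$ vertices.

For each unfinished vertex $x$, let $Z_x$ be a fresh uniformly random choice of its unrevealed bits, and let $Q_x$ be its closed neighborhood in $G$. This set is a clique of $H$ containing $x$. For $v \in V(H)$, let $E_v$ be the event that $B_v$ is violated. The maximum degree of $H$ is at most $d \defeq D^2 - 1$. Since $D > e$,
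\[
\P[E_v] \,\leq\, \tau \,=\, D^{-6} \,\leq\, (e(d+1))^{-2}.
\]
So Proposition~\ref{prop:slow} completes the unrevealed bits without violating any constraint $B_v$ with $v \in V(H)$. The other constraints are already satisfied. One round in $H$ costs two rounds in $G$, so this last phase takes
\[
O\big(\rho\,(q^2 + \log^\ast n)\big) \,=\, O\big(\sqrt{\log n}\,\log\log n\big)
\]
rounds. This proves Theorem~\ref{theo:reduction}, and with it Theorem~\ref{theo:main}. \qed

\end{document}
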